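\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\p}{\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\e}{\varepsilon}

\title{Polygons, flops, and singular spaces of twistor lines of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the space of rational curves in the twistor space of a K3
surface can be singular, which answers a question of Verbitsky. For each
$4\leq n\leq 12$ we find Ricci--flat K3 surfaces whose twistor spaces have
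sections with normal bundle $\OO(n)\oplus\OO(2-n)$. These sections are
singular points, of multiplicity $2^{n-3}$, of the component which contains
the real twistor lines. For $n=4$ the surfaces can be taken to be quartics.
We also prove that the twistor space of every Ricci--flat K3 surface has
sections with normal bundle $\OO(2)\oplus\OO$ in infinitely many homology
classes.
\end{abstract}

\maketitle

\section{Introduction}
A hyper--K\"ahler four--manifold $M$ is encoded in its twistor space, a
complex three--fold $\ZZ$ fibred over $\CP^1$ \cite{Penrose,HKLR}. Each point
of $M$ gives a holomorphic section of $\ZZ$ with normal bundle
$\OO(1)\oplus\OO(1)$, called a real twistor line. Near these lines the space
$\Sec(\ZZ)$ of all sections is a smooth complexification of $M$. Further away
the normal bundle may jump to $\OO(k)\oplus\OO(2-k)$. If $k\geq 4$ then
Kodaira's theorem \cite{Kodaira} no longer guarantees smoothness, and
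$\Sec(\ZZ)$ is locally given by $k-3$ equations in $k+1$ unknowns. Dunajski,
Gundry and Tod \cite{DGT} obtained such equations by splitting the patching
relations of certain non--compact twistor spaces, and found cones defined by
quadrics.

Much less is known when $M$ is a K3 surface, where the metric and the
patching relations are not explicit. The geometry of sections with normal
bundle $\OO(1)\oplus\OO(1)$ is developed in \cite{KV,BBHR,GS}. Verbitsky
proved that every component of the space of rational curves in $\ZZ$ is
Stein. He observed that this space is smooth for flat tori, that no singular
point was known for any K3 surface, and that it might always be smooth
\cite[\S 2.4]{Verbitsky}. As far as we know the question has remained open.

Our purpose is to show that singular points exist, and that they occur at
smooth embedded curves. The simplest examples are the quartics
\begin{equation}\label{quartic}
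w^4=f(x_0,x_1,x_2)+t\,g(x_0,x_1,x_2)
\end{equation}
with the Ricci--flat metric in the hyperplane class. Here $f=0$ is a plane
quartic whose only singularity is a node, $g$ does not vanish at the node,
and $t\neq0$ is small. In this case $\Sec(\ZZ)$ is somewhere locally
isomorphic to the product of a line with the three--dimensional ordinary
double point.

Section \ref{sec_setup} contains the deformation theory that we need. In
Section \ref{sec_polygon} we find a singular point of $\Sec(\ZZ)$ for the
Gibbons--Hawking metric whose centres form a regular $n$--gon. This metric
arises as a bubble of K3 metrics, but that is not enough, since a
perturbation will usually smooth a complete intersection singularity. In
Theorem \ref{theo_main} we show that the singularity survives if the K3
metrics share the rotational symmetry of the polygon. The symmetry reduces
the jump to $\OO(n)\oplus\OO(2-n)$, which has expected codimension $2n-3$, to
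the vanishing of one holomorphic function on a surface. Sections
\ref{sec_quartic} and \ref{sec_elliptic} give examples for all
$4\leq n\leq12$.

In Section \ref{sec_flop} we drop the symmetry. Theorem \ref{theo_jump}
states that for every hyper--K\"ahler K3 surface the normal bundle jumps to
$\OO(2)\oplus\OO$ in infinitely many homology classes. The proof combines a
flop of $\ZZ$ with a degree argument on a holomorphic two--sphere in $M$.

\section{Sections of twistor spaces}\label{sec_setup}
We describe a hyper--K\"ahler structure on $M$ by a K\"ahler form $\omega$
and a holomorphic two--form $\Omega$ with
$\Omega\wedge\overline\Omega=2\omega^2$. The twistor space is
$\ZZ=M\times\CP^1$, and a function $F$ on it is holomorphic if
\begin{equation}\label{holo}
dF\wedge\Omega(\zeta)\wedge d\zeta=0,\qquad\mbox{where}\quad
\Omega(\zeta)=\Omega+2\zeta\omega-\zeta^2\overline\Omega .
\end{equation}
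The fibre over $\zeta=0$ is the complex surface $(M,\Omega)$, and the fibre
over $\zeta=\infty$ is its conjugate. Rescaling the metric does not change
$\ZZ$, and multiplying $\Omega$ by a phase rotates the coordinate $\zeta$.

The space $\Sec(\ZZ)$ is an open subspace of the Douady space of $\ZZ$. The
normal bundle $N$ of a section has degree two, so
$N\cong\OO(k)\oplus\OO(2-k)$ for some $k\geq1$. The Zariski tangent space of
$\Sec(\ZZ)$ is $H^0(N)$, and there are two cases.
\begin{itemize}
\item If $k\leq3$ then $h^0(N)=4$ and $h^1(N)=0$. We call the section
\emph{unobstructed}. It is a smooth point of $\Sec(\ZZ)$.
\item If $k\geq4$ then $h^0(N)=k+1$ and $h^1(N)=k-3$.
\end{itemize}

\subsection{Rotations}
Fix $n\geq4$ and set $\e=e^{2\pi i/n}$. A \emph{rotation} of $M$ is a
diffeomorphism $\rho$ of order $n$ such that $\rho^*\omega=\omega$ and
$\rho^*\Omega=\e\Omega$. As $\rho^*\Omega(\e\zeta)=\e\Omega(\zeta)$, it acts
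holomorphically on $\ZZ$ by $(p,\zeta)\mapsto(\rho(p),\e\zeta)$.

\begin{lemma}\label{lem_cong}
Let $s$ be an invariant section with normal bundle $\OO(k)\oplus\OO(2-k)$.
Suppose that $d\rho$ has eigenvalues $1$ and $\e$ on $T^{1,0}M$ at the fixed
points $s(0)$ and $s(\infty)$. Then $k$ is congruent to $0$, $1$ or $2$
modulo $n$.
\end{lemma}
\begin{proof}
We may assume $k\geq2$. The sub--bundle $\OO(k)$ is then unique, and so
invariant. The rotation acts on its fibres over $0$ and $\infty$ by $\e^a$
and $\e^{-b}$, where $a,b\in\{0,1\}$. A section $\sigma$ of $\OO(k)$ which
vanishes only at $\infty$ is an eigenvector with eigenvalue $\e^a$. The
section $\zeta^k\sigma$ has eigenvalue $\e^{a-k}$ and does not vanish at
$\infty$. Hence $k\equiv a+b$.
\end{proof}

\subsection{Kuranishi maps}
Let $(\omega_t,\Omega_t)$ be hyper--K\"ahler structures which converge to
$(\omega,\Omega)$ in $C^\infty$ on compact subsets of $M$ as $t\to0$. We only
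require them to be defined on any given compact set once $t$ is small. Their
twistor spaces will be called $\ZZ_t$. The following is the usual local model
of a space of submanifolds (see \cite{Namba}), together with its dependence
on $t$.

\begin{lemma}\label{lem_kur}
Let $s$ be a section of $\ZZ$ with normal bundle $N$. There are a ball
$B\subset H^0(N)$ centred at $0$ and, for small $t$, holomorphic maps
$\kappa,\kappa_t:B\to H^1(N)$ with the following properties.
\begin{enumerate}
\item $\kappa(0)=0$, $d\kappa(0)=0$, and $\kappa_t\to\kappa$ uniformly.
\item The complex space $\kappa^{-1}(0)$ is a neighbourhood of $s$ in
$\Sec(\ZZ)$, and $\kappa_t^{-1}(0)$ is an open subspace of $\Sec(\ZZ_t)$. At
any zero, the kernel and cokernel of the differential are $H^0$ and $H^1$ of
the normal bundle of the corresponding section.
\item If $\kappa_t(v_t)=0$ and $v_t\to v\in B$, then the corresponding
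sections converge uniformly. Sections of $\ZZ_t$ which converge uniformly to
a point of $\kappa^{-1}(0)$ lie in $\kappa_t^{-1}(0)$ for small $t$.
\item If $\rho$ is a rotation of all the structures and $s$ is invariant,
then the construction can be made equivariant.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D_0=\{|\zeta|\leq2\}$ and $D_\infty=\{|\zeta|\geq1/2\}$. Each $s(D_i)$
has a Stein neighbourhood, so there is a fibre--preserving biholomorphism
$\Phi_i$ from a neighbourhood of $s(D_i)$ to an open set in $N$ which takes
$s$ to the zero section, and whose fibre derivative along $s$ is the
identity. Choose a thin strictly pseudoconvex neighbourhood of $s(D_i)$ with
a strictly plurisubharmonic defining function. This function remains
uniformly strictly plurisubharmonic on $\ZZ_t$, and $\bar\p_t\Phi_i\to0$ in
$C^\infty$. H\"ormander's estimate \cite{Hormander} and interior regularity
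give fibre--preserving charts $\Phi_{i,t}\to\Phi_i$ which are holomorphic on
$\ZZ_t$. In the situation of (4) we average all these charts over $\Z_n$.

Sections of $\ZZ_t$ close to $s$ are now the small solutions of the patching
relation
\[
\Phi_{\infty,t}\circ\Phi_{0,t}^{-1}(\sigma_0)-\sigma_\infty=0
\quad\mbox{on}\quad D_0\cap D_\infty,
\]
where $\sigma_i$ is a continuous section of $N$ over $D_i$, holomorphic in
the interior. The left hand side is a holomorphic map of Banach spaces, and
it converges uniformly on a fixed ball as $t\to0$. Its linearisation at a
solution is the \v{C}ech differential of the normal bundle. Choose
complements to the kernel and the image of the linearisation at $s$, taking
them invariant in case (4). The implicit function theorem solves for the
component complementary to $H^0(N)$, on a product of balls independent of
$t$. The remaining equation is $\kappa_t=0$, and (1)--(4) follow.
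\end{proof}

\section{Cones of quadrics from regular polygons}\label{sec_polygon}
For $a\in\C$ let $Y_a\subset\C^3$ be the surface $xy=z^n-a^n$. Define real
functions $h$ and $r_j\geq0$ on $Y_a$, where $j\in\Z_n$, by
\begin{equation}\label{GH}
r_j^2=h^2+|z-\e^ja|^2,\qquad |x|^2=\prod_j(r_j+h),\qquad
|y|^2=\prod_j(r_j-h).
\end{equation}
The Gibbons--Hawking metric \cite{GH,Hitchin} with centres
$(z,h)=(\e^ja,0)$ is given by
\begin{equation}\label{GHforms}
\omega=\ddb\Psi,\qquad \Psi=\sum_jr_j,\qquad \Omega=\frac{dx\wedge dz}{x}.
\end{equation}
The potential $\Psi$ is the Legendre transform \cite{HKLR} of
$F=\sum_j(r_j-h\log(r_j+h))$ with respect to $h$, and the condition
$\Omega\wedge\overline\Omega=2\omega^2$ is the Laplace equation
$F_{hh}+4F_{z\bar z}=0$. If $a=0$ we get the flat cone $\C^2/\Z_n$, with
\begin{equation}\label{cone}
x=w_1^n,\quad y=w_2^n,\quad z=w_1w_2,\qquad
\Psi=\frac n2\big(|w_1|^2+|w_2|^2\big).
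\end{equation}

Let $Y=Y_1$. The map $\rho(x,y,z)=(x,y,\e z)$ is a rotation of $Y$. Its fixed
set is the curve $z=0$, along which $d\rho$ has eigenvalues $1$ and $\e$. By
\cite{Hitchin}, after a rotation of $\zeta$, the twistor space $\ZZ_Y$ is a
resolution of the hypersurface
\begin{equation}\label{hyper}
xy=\prod_j\big(z-p_j(\zeta)\big),\qquad p_j=\e^j-\e^{-j}\zeta^2,
\end{equation}
in $\OO(n)\oplus\OO(n)\oplus\OO(2)$. The two spaces agree away from the
points where $x=y=0$ and $z=p_j=p_l$ for some $j\neq l$. The real twistor
line of a point with coordinates $(z,h)$ has
$z(\zeta)=z+2h\zeta-\bar z\zeta^2$, and $\rho$ acts by
$(x,y,z,\zeta)\mapsto(x,y,\e z,\e\zeta)$.

An invariant section has $z$ proportional to $\zeta$, and $x,y$ affine in
$\zeta^n$. Writing $z=(\alpha^{-1}-\alpha)\zeta$ we have
$z-p_j=\e^{-j}(\zeta-\e^j\alpha)(\zeta+\e^j\alpha^{-1})$. Thus the invariant
sections of (\ref{hyper}) are
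\[
s_{\alpha,c}:\quad z=(\alpha^{-1}-\alpha)\zeta,\quad x=c(\zeta^n-\alpha^n),
\quad y=\frac{(-1)^{n-1}}{c}\big(\zeta^n-(-\alpha)^{-n}\big),
\]
where $\alpha,c\in\C^*$. Among them are the real twistor lines of the points
with $z=0$ and $h\neq0$. These have $\alpha$ real and $|\alpha|\neq1$.

\begin{prop}\label{prop_model}
If $(-\alpha^2)^n\neq1$ then $s_{\alpha,c}$ is an unobstructed section of
$\ZZ_Y$. The section $s_*=s_{i,1}$ has normal bundle $\OO(n)\oplus\OO(2-n)$.
The germ of $\Sec(\ZZ_Y)$ at $s_*$ is equivariantly isomorphic to the germ at
the origin of the subspace of $\C^{n+1}$, with coordinates $\eta$ and $\xi_l$
for $l\in\Z_n$, given by
\begin{equation}\label{quadrics}
q_m:=\sum_{l\in\Z_n}\xi_l\,\xi_{m-l}=0,\qquad m=2,\dots,n-2.
\end{equation}
Here $\rho$ fixes $\eta$ and multiplies $\xi_l$ by $\e^{-l}$. The quadrics
$q_m$ meet transversally in a smooth surface in $\CP^{n-1}$.
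\end{prop}
\begin{proof}
If $(-\alpha^2)^n\neq1$ then $x$ and $y$ have no common zero. On $s_*$ their
common zeros are $\zeta=i\e^j$, and at such a point only the factor $z-p_j$
vanishes. So in both cases the section avoids the singular points of
(\ref{hyper}), and its deformations are the polynomial solutions of
(\ref{hyper}).

In both cases the quadratics $z-p_j$ are pairwise coprime, and $x$ and $y$
have one simple root in common with each of them. By Hensel's lemma a
deformation, over an arbitrary complex space germ, is the same as a choice of
\[
z=z_0+2z_1\zeta+z_2\zeta^2,\qquad x=c\prod_j(\zeta-\alpha_j),
\]
where $\alpha_j$ is a root of $z-p_j$ close to $\e^j\alpha$. In the first
case these roots are simple. Then $(z_0,z_1,z_2,c)$ are local coordinates,
so $h^0(N)=4$.

Near $s_*$ set $\eta=c-1$ and $u_j=(z_2+\e^{-j})\alpha_j+z_1$. The condition
on $\alpha_j$ becomes
\begin{equation}\label{roots}
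u_j^2=Q-\e^{-j}z_0+\e^jz_2,\qquad\mbox{where}\quad Q=1+z_1^2-z_0z_2 .
\end{equation}
At $s_*$ we have $(z_0,z_1,z_2)=(0,-i,0)$ and $u_j=0$, so $Q$ can replace
$z_1$ as a coordinate. Put $u_j=\sum_l\xi_l\e^{jl}$ and take the Fourier
transform of (\ref{roots}) on $\Z_n$. The modes $0$ and $\pm1$ determine
$Q,z_0,z_2$, and the other modes are
\[
nq_m=\sum_j\e^{-jm}u_j^2=0,\qquad m=2,\dots,n-2.
\]
The rotation fixes $c$ and replaces $u_j$ by $u_{j-1}$, which gives the stated
weights. The Zariski tangent space has dimension $n+1\geq5$, and this
determines the normal bundle.

Any $n-3$ columns of the $(n-3)\times n$ matrix $(\e^{-jm})$ are independent,
by the Vandermonde formula. A non--zero solution therefore has more than
$n-3$ non--zero entries $u_j$, and the Jacobian $(2\e^{-jm}u_j)$ has rank
$n-3$ there.
\end{proof}

\section{Singular spaces of sections for K3 surfaces}\label{sec_K3}
A \emph{cyclic degeneration of order $n$} consists of a smooth K\"ahler
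three--fold $(\XX,\omega_\XX)$ with trivial canonical bundle, a proper
holomorphic map $t$ from $\XX$ to a disc, and an automorphism $\rho$ of order
$n$ which preserves $t$ and $\omega_\XX$, such that
\begin{itemize}
\item the fibres $X_t$ with $t\neq0$ are K3 surfaces;
\item the map $t$ has one critical point $o$, and there are coordinates
centred at $o$ in which $t=z^n-xy$ and $\rho(x,y,z)=(x,y,\e z)$.
\end{itemize}
Let $\omega_t$ be the Ricci--flat K\"ahler form on $X_t$ in the class of
$\omega_\XX$, and let $\ZZ_t$ be its twistor space.

\begin{theo}\label{theo_main}
Consider a cyclic degeneration of order $n\geq4$. For every sufficiently
small $t\neq0$ there is a non--empty smooth curve $\Gamma_t$ in an open
subset of $\Sec(\ZZ_t)$ such that
\begin{enumerate}
\item the sections in $\Gamma_t$ have normal bundle $\OO(n)\oplus\OO(2-n)$;
\item at each point of $\Gamma_t$ the space $\Sec(\ZZ_t)$ is normal, of
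dimension four, and singular of multiplicity $2^{n-3}$. Its tangent cone is
the product of a line with the cone over a smooth complete intersection of
$n-3$ quadrics in $\CP^{n-1}$;
\item $\Gamma_t$ lies in the irreducible component of $\Sec(\ZZ_t)$ which
contains the real twistor lines.
\end{enumerate}
\end{theo}

The proof needs the fact that $Y$ bubbles off at $o$. Results of this kind
are known, see \cite{BR,dBS,Tazoe}. We require the convergence in specified
equivariant coordinates, so we include a proof. It follows the standard
gluing scheme, as in \cite{Donaldson,BR}. Choose $\lambda$ with
$\lambda^{2n}=t$ and set $\ell=|\lambda|$. For small $t$ the map
\[
\iota_t(x,y,z)=(\lambda^nx,\lambda^ny,\lambda^2z)
\]
embeds any given compact subset of $Y$ in $X_t$, and it commutes with $\rho$.

\begin{prop}\label{prop_bubble}
After a constant rescaling of $\omega_\XX$, and a change of coordinates
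$(x,y)\mapsto(\mu x,\mu^{-1}y)$, there are holomorphic two--forms $\Omega_t$
on $X_t$ with $\Omega_t\wedge\overline\Omega_t=2\omega_t^2$ such that
\[
\big(\ell^{-2}\iota_t^*\omega_t,\ \lambda^{-2}\iota_t^*\Omega_t\big)
\longrightarrow(\omega,\Omega)
\]
in $C^\infty$ on compact subsets of $Y$. The map $\rho$ is a rotation of all
these structures.
\end{prop}
\begin{proof}
\emph{The model potential.} The function $\Psi$ is smooth on the hypersurface
$\{xy=z^n-a^n\}\subset\C^4$ away from the origin. Indeed, where $x\neq0$ or
$y\neq0$ all $r_j$ are positive, and the implicit function theorem applies to
the second or the third equation in (\ref{GH}). Near a point with $x=y=0$ and
$z=\e^ja\neq0$ we have
\[
2h=|x|^2/A_+-|y|^2/A_-,\qquad 2r_j=|x|^2/A_++|y|^2/A_-,
\]
where $A_\pm=\prod_{l\neq j}(r_l\pm h)$ are smooth and positive, and it
applies again. Moreover $\Psi$ is homogeneous of degree two for the dilations
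with weights $(n,n,2,2)$ on $(x,y,z,a)$. It is invariant under
$a\mapsto\e a$, so setting $t=a^n$ makes it a function on a neighbourhood of
$o$ in $\XX$. In what follows smoothness is understood after this base change.

Let $R=\sqrt\Psi$ near $o$, extended to a positive smooth function on
$\XX\setminus o$. On $X_t$ we have $R\geq\ell$ for small $t$. We write
$F=O(R^k)$ if the pull--back of $F$ by the dilation with factor $\delta$,
divided by $\delta^k$, is bounded in $C^\infty$ on $\{1/4\leq\Psi\leq4\}$ as
$\delta\to0$.

\emph{An approximate solution.} By Yau's theorem for orbifolds
\cite[\S6.5]{Joyce}, $X_0$ has a Ricci--flat orbifold K\"ahler form
$\omega_0=\omega_\XX+\ddb\varphi_0$. Expand a local potential for $\omega_0$
in the coordinates (\ref{cone}). As $n\geq4$, the $\Z_n$--invariant monomials
of degree at most three are $1,z,\bar z,|w_1|^2,|w_2|^2$. After the
rescalings in the statement we therefore have
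\[
\omega_0=\ddb(\Psi+E),\qquad E=O(R^4).
\]
Extend $E$ to a function $O(R^4)$ on a punctured neighbourhood of $o$ in
$\XX$, using a tubular neighbourhood of $X_0\setminus o$ and a cut--off
function which are dilation invariant. A partition of unity then extends
$\varphi_0$ to a function $\tilde\varphi$ on $\XX\setminus o$ with
$\omega_\XX+\ddb\tilde\varphi=\ddb(\Psi+E)$ on the fibres near $o$. For small
$t$ the restriction $\tilde\omega_t$ of $\omega_\XX+\ddb\tilde\varphi$ to
$X_t$ is a K\"ahler form.

A trivialisation of the canonical bundle of $\XX$ gives two--forms
$\tilde\Omega_t$ on the fibres. We normalise it so that
$\tilde\Omega_t=(1+O(R^2))\,dx\wedge dz/x$, and define $f$ by
$\tilde\Omega_t\wedge\overline{\tilde\Omega}_t=2e^f\tilde\omega_t^2$. Since
(\ref{GHforms}) is hyper--K\"ahler on every fibre, $f=O(R^2)$. On $X_0$ the
function $f$ is constant, and hence zero. It is also invariant under
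$a\mapsto\e a$, so it vanishes to second order along $a=0$. By scaling,
\begin{equation}\label{error}
|f|\leq CR^2\big(|a|/R^2\big)^2=C\ell^4R^{-2}\quad\mbox{on}\quad X_t .
\end{equation}
The same bound holds for the derivatives of $f$ in the metric
$R^{-2}\tilde\omega_t$. Here and below $C$ is independent of $t$.

\emph{The linear estimate.} By homogeneity the metrics
$R^{-2}\tilde\omega_t$ have uniformly bounded geometry, and the
$\tilde\omega_t$--volume of $\{R\leq\delta\}$ is at most $C\delta^4$. Using
the H\"older norms of $R^{-2}\tilde\omega_t$, put
\[
\|\phi\|=\|R\phi\|_{C^{2,1/2}},\qquad \|F\|'=\|R^3F\|_{C^{0,1/2}},
\]
and let $\Delta\phi=2\ddb\phi\wedge\tilde\omega_t/\tilde\omega_t^2$. The map
$(\phi,b)\mapsto\Delta\phi-b$, where $\phi$ has mean zero and $b\in\R$, is
bijective. We claim that
\begin{equation}\label{linear}
\|\phi\|+|b|\leq C\|\Delta\phi-b\|'
\end{equation}
for small $t$. If not, there is a sequence with $t\to0$, $\|\phi\|+|b|=1$ and
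$\|\Delta\phi-b\|'\to0$. The integrals of $R^{-3}$ are bounded, so
integration gives $b\to0$. By the Schauder estimates $\max R|\phi|$ stays away
from zero. Rescale by the value of $R$ at a point where this maximum is
attained. A subsequence converges to a non--zero harmonic function bounded by
$CR^{-1}$ on one of $X_0\setminus o$, $(\C^2\setminus0)/\Z_n$, or $Y$. In real
dimension four a point singularity of this order is removable. In the first
case the limit is thus constant, and its mean is zero. In the other two cases
it decays at infinity, and vanishes by the maximum principle. This
contradiction proves (\ref{linear}).

\emph{The correction.} The equation
$(\tilde\omega_t+\ddb\phi)^2=(1+b)e^f\tilde\omega_t^2$ reads
\[
\Delta\phi-b=(1+b)(e^f-1)-\mathcal Q(\phi),\qquad
\mathcal Q(\phi)=(\ddb\phi)^2/\tilde\omega_t^2 .
\]
From (\ref{error}) and $R\geq\ell$ we get $\|e^f-1\|'\leq C\ell^4$ and
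\[
\|\mathcal Q(\phi_1)-\mathcal Q(\phi_2)\|'\leq
C\ell^{-3}\big(\|\phi_1\|+\|\phi_2\|\big)\|\phi_1-\phi_2\|.
\]
The contraction principle gives a solution with $\|\phi\|+|b|\leq C\ell^4$.
Then $|\ddb\phi|\leq C\ell$, so $\tilde\omega_t+\ddb\phi$ is a Ricci--flat
K\"ahler form. By uniqueness it equals $\omega_t$ and is $\rho$--invariant.
Set $\Omega_t=\sqrt{1+b}\,\tilde\Omega_t$. The pull--back $\rho^*\Omega_t$ is
a constant multiple of $\Omega_t$, and evaluation on $z=0$ shows that the
constant is $\e$. Finally the potentials $\ell^{-2}\iota_t^*(\Psi+E+\phi)$
converge to $\Psi$ in $C^{2,1/2}$ on compact subsets of $Y$. They solve
Monge--Amp\`ere equations whose right hand sides converge smoothly, so they
converge in $C^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_main}]
By Proposition \ref{prop_bubble} we can apply Lemma \ref{lem_kur},
equivariantly, to the section $s_*$ of $\ZZ_Y$. Use the coordinates
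$(\eta,\xi_l)$ of Proposition \ref{prop_model} on $H^0(N)$. The quadratic
parts of the $n-3$ components of $\kappa$ span the space of quadrics in the
ideal of the tangent cone, and this space has the basis (\ref{quadrics}).
There are therefore linear coordinates on $H^1(N)$ in which
\[
\kappa_m=q_m+\mbox{(terms of order at least three)},\qquad m=2,\dots,n-2,
\]
and in which $\rho$ multiplies the $m$th coordinate by $\e^{-m}$.

The fixed set of $\rho$ in $B$ is a two--dimensional ball $P$ with
coordinates $(\eta,\xi_0)$. As $\rho$ fixes no non--zero vector in $H^1(N)$,
equivariance implies that $\kappa_t$ vanishes on $P$. It also implies that at
the points of $P$
\begin{equation}\label{one_function}
d\kappa_{t,2}=D_t\,d\xi_2,\qquad\mbox{where}\quad
D_t=\frac{\p\kappa_{t,2}}{\p\xi_2}\Big|_P,
\end{equation}
because $\xi_2$ is the only coordinate of weight $\e^{-2}$. The functions
$D_t$ converge to $\p\kappa_2/\p\xi_2$, which equals $2\xi_0$ up to terms of
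order at least two. So in a small fixed ball $P'\subset P$ about the origin,
and for small $t$, the zero set $\Gamma_t$ of $D_t$ is a non--empty smooth
curve. Its tangent lines are close to the $\eta$--axis.

Let $v\in\Gamma_t$, and let $\OO(k)\oplus\OO(2-k)$ be the normal bundle of the
corresponding invariant section. By (\ref{one_function}) the map
$d\kappa_t(v)$ is not surjective, so $k\geq4$. Its kernel has dimension
$k+1\leq n+1$. Lemma \ref{lem_cong} now forces $k=n$, which proves (1).

It follows that the whole differential $d\kappa_t$ vanishes along $\Gamma_t$.
The Hessians of the components of $\kappa_t$ at $v$ therefore annihilate
$T_v\Gamma_t$, and define $n-3$ quadrics on
$\C^{n+1}/T_v\Gamma_t\cong\{\eta=0\}$. These are as close to the $q_m$ as we
wish if $P'$ and $t$ are small, so they meet transversally in a smooth surface
in $\CP^{n-1}$. In particular they form a regular sequence, and hence generate
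the ideal of the tangent cone of $\kappa_t^{-1}(0)$ at $v$. This cone is a
complete intersection of dimension four and degree $2^{n-3}$. It is singular
only along a line, so it is normal. A germ with normal tangent cone is
normal, and (2) follows.

Let $S_t$ be the connected component of the smooth locus of $\Sec(\ZZ_t)$
which contains the real twistor lines. Choose $v\in P$ corresponding, in
$\ZZ_Y$, to a section $s_{\alpha,c}$ with $(-\alpha^2)^n\neq1$. By Proposition
\ref{prop_model} it is joined to a real twistor line of $Y$ by a path of
unobstructed sections. Cover the path by a finite chain of overlapping charts
from Lemma \ref{lem_kur}. For small $t$ each chart gives a smooth open ball in
$\Sec(\ZZ_t)$. By part (3) of that lemma consecutive balls meet, the first
contains the section of $\ZZ_t$ given by $v$, and the last contains a real
twistor line. Thus the connected manifold $P\subset\Sec(\ZZ_t)$ meets $S_t$,
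and so lies in the irreducible component $\overline{S_t}$. This proves (3).
\end{proof}

\subsection{Quartic surfaces with $n=4$}\label{sec_quartic}
Let $\XX$ be the hypersurface (\ref{quartic}) in the product of $\CP^3$ with
a small disc. Take the product of the Fubini--Study and the flat metric, and
let $\rho$ be $w\mapsto iw$. The only singular point of $X_0$ lies over the
node of $f=0$. In an affine chart at the node the Morse lemma gives
coordinates with $f/g=xy$, and setting $z=wg^{-1/4}$ gives $t=z^4-xy$. So this
is a cyclic degeneration of order four.

Here $\kappa_t$ is a single function of five variables. It vanishes to second
order along $\Gamma_t$, and its transverse Hessian is non--degenerate. By the
Morse lemma with a parameter, near each point of $\Gamma_t$
\[
\Sec(\ZZ_t)\cong\C\times\{u_1^2+u_2^2+u_3^2+u_4^2=0\}.
\]

\subsection{Elliptic surfaces with $n\leq12$}\label{sec_elliptic}
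Consider the Weierstrass fibrations over the projective $z$--line
\[
v^2=(u-1)^2(u+2)+P_n(z)-t,\qquad
P_n=\begin{cases}z^n+z^{2n},&4\leq n\leq6,\\ z^n,&7\leq n\leq12,\end{cases}
\]
with $\rho$ given by $z\mapsto\e z$. The degree $d$ of $P_n$ lies between $7$
and $12$. In the coordinates $z'=1/z$, $u'=u/z^4$, $v'=v/z^6$ the equation is
\[
v'^2=u'^3-3z'^8u'+z'^{12-d}U(z',t),\qquad U(0,t)=1.
\]
Over $z=\infty$ the surface is smooth if $d=11$ or $12$. If $d=10,9,8,7$ it
has one singular point, of type $A_2,D_4,E_6,E_8$ respectively, for every $t$.
A family of simple singularities of constant type is locally trivial. The
minimal resolutions of these points thus form a projective family $\XX$ over
a small disc, to which $\rho$ lifts. The form $dz\wedge du/v$ trivialises its
relative canonical bundle, and its smooth fibres are K3 surfaces. Averaging
gives an invariant K\"ahler form.

On the affine part the critical values of $t$ belong to $\{0,4,-1/4,15/4\}$,
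and the only critical point with $t=0$ is $(u,v,z)=(1,0,0)$. Near it put
$x,y=v\pm(u-1)\sqrt{u+2}$, and replace $z$ by $z(1+z^n)^{1/n}$ if $n\leq6$.
Then $t=z^n-xy$. Hence Theorem \ref{theo_main} applies for each
$4\leq n\leq12$.

All these metrics have a rotation, and the proof depends on it. We do not
know whether $\Sec(\ZZ)$ is smooth for a very general K3 metric.

\section{Jumps from flops}\label{sec_flop}
Now let $M$ be any hyper--K\"ahler K3 surface. The normal bundle of a curve
in a small resolution can depend on the choice of resolution, a fact used by
Honda \cite{Honda} to identify twistor spaces. We shall use it to produce
jumps.

Let $C$ be a smooth rational curve in a fibre of $\ZZ$. We may take this to
be the fibre $X$ over $\zeta=0$. Near a point of $C$ choose holomorphic
coordinates $(w,v)$ on $X$, and a real--analytic potential $K$, with
\[
C=\{v=0\},\qquad\Omega=dw\wedge dv,\qquad 2\omega=\ddb K .
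\]
If $V=v+\zeta v_1+\dots$ is a local holomorphic function on $\ZZ$, then the
first order part of (\ref{holo}) is $\bar\p v_1=i\bar\p K_w$. After
subtracting a holomorphic multiple of $\zeta$ from $V$ we have $v_1=iK_w$.

Near a real twistor line, the values $(w,v)$ of a section at $\zeta=0$ and
$(\tilde w,\tilde v)$ at $\zeta=\infty$ are holomorphic coordinates on
$\Sec(\ZZ)$. The real lines are given by $\tilde w=\bar w$,
$\tilde v=\bar v$. By analytic continuation, along any nearby section
\begin{equation}\label{slope}
\frac{dV}{d\zeta}\Big|_{\zeta=0}=iK_w(w,v,\tilde w,\tilde v).
\end{equation}

The real twistor lines through $C$ give a smooth splitting of
\[
0\longrightarrow N_{C/X}\longrightarrow N_{C/\ZZ}\longrightarrow\OO
\longrightarrow0,\qquad N_{C/X}\cong K_C\cong\OO(-2).
\]
By (\ref{slope}) the extension class is represented by $\pm2\omega|_C$, so it
is non--zero and $N_{C/\ZZ}\cong\OO(-1)\oplus\OO(-1)$. Let $\widetilde\ZZ$ be
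the blow--up of $C$. Its exceptional divisor is $E=C\times C^+$ with
$C^+\cong\CP^1$. Contracting $E$ onto $C^+$ gives a complex manifold $\ZZ^+$,
the flop of $\ZZ$ \cite{Atiyah,FN}. It still maps to $\CP^1$, and
$\ZZ^+\setminus C^+=\ZZ\setminus C$.

Let $I=\{v=0\}$ be the hypersurface of sections which meet $C$, in a
neighbourhood of the real twistor lines. A section $L\in I$ has strict
transforms $\widetilde L\subset\widetilde\ZZ$ and $L^+\subset\ZZ^+$. The
latter meets $C^+$ in one point $\tau(L)$. This defines a holomorphic map
$\tau:I\to C^+$, written locally as $\tau(w,\tilde w,\tilde v)$.

\begin{lemma}\label{lem_criterion}
The normal bundle of $L^+$ is $\OO(2)\oplus\OO$ if $\p\tau/\p w=0$ at $L$,
and is $\OO(1)\oplus\OO(1)$ otherwise.
\end{lemma}
\begin{proof}
The bundle $N_{\widetilde L}$ is the sheaf of sections of $N_L$ whose value at
$\zeta=0$ is tangent to $C$, so $N_{\widetilde L}\cong\OO(1)\oplus\OO$. It is
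also the sheaf of sections of $N_{L^+}$ whose value at $\zeta=0$ is tangent to
$C^+$. Thus $N_{L^+}$ is one of the two stated bundles. It is
$\OO(2)\oplus\OO$ exactly when it has a non--zero section vanishing at $0$
and $\infty$. Such sections are the vectors in $H^0(N_{\widetilde L})=T_LI$
annihilated by $d\tau$, $d\tilde w$ and $d\tilde v$.
\end{proof}

\begin{lemma}\label{lem_zero}
The derivative $\p\tau/\p w$ vanishes at some real twistor line in $I$. It
does not vanish identically near any real twistor line in $I$.
\end{lemma}
\begin{proof}
The sub--bundle $N_{C/X}\subset N_{C/\ZZ}$ defines a curve in $E$ which is the
graph of an isomorphism $C\to C^+$. Use it to identify $C^+$ with $C$.
Sections are transverse to $X$, so their strict transforms avoid this curve.
The restriction of $\tau$ to the real twistor lines is therefore a smooth map
$C\to C$ without fixed points, and has degree $-1$. Its complex linear
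derivative $\p\tau/\p w$ is a section of $K_C\otimes\tau^*TC$. This bundle
has degree $-4$, so the section has a zero.

Suppose that $\tau=\tau(\tilde w,\tilde v)$ near some real line. We shall
construct a Killing vector. The ratio $V/\zeta$ restricts to a holomorphic
function $F(w,\tau)$ on $E$ away from the graph above, so (\ref{slope}) gives
$iK_w=F(w,\tau)$ on $I$. As $K_{w\tilde w}\neq0$ we have
$\p\tau/\p\tilde w\neq0$, and integration in $w$ gives
\[
K(w,0,\tilde w,\tilde v)=G\big(w,\tau(\tilde w,\tilde v)\big)
+g(\tilde w,\tilde v).
\]
Take the holomorphic function conjugate to $\tau$ as a new coordinate $w$ on
$X$. Choose a new $v$ which vanishes on $C$ and satisfies
$\Omega=dw\wedge dv$. The last formula keeps its form, now with
$\tau=\tilde w$. Subtract from $K$ the function
$g(\tilde w,\tilde v)-g(\tilde w,0)$ and its conjugate. Since $K$ is real,
\[
K=K_{00}(w,\tilde w)+\sum_{j,l\geq1}K_{jl}(w,\tilde w)\,v^j\tilde v^l .
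\]
The coefficient of $v^{j-1}\tilde v^{l-1}$ in the Monge--Amp\`ere equation
$K_{w\tilde w}K_{v\tilde v}-K_{w\tilde v}K_{v\tilde w}=1$ expresses
$jl\,(K_{00})_{w\tilde w}K_{jl}$ in terms of the $K_{j'l'}$ with
$j'+l'<j+l$. Thus $K_{00}$ determines $K$. The substitution
$(v,\tilde v)\mapsto(e^{i\theta}v,e^{-i\theta}\tilde v)$ preserves the
equation, the form of the series and $K_{00}$, so it preserves $K$. Its
generator is a non--zero local Killing vector. As $M$ is simply connected and
real--analytic, this vector extends to $M$ \cite{Nomizu}. By Bochner's theorem
it is parallel, which is impossible since $\chi(M)=24$.
\end{proof}

\begin{theo}\label{theo_jump}
Let $\ZZ$ be the twistor space of a hyper--K\"ahler K3 surface, and let $[L]$
be the class of a real twistor line. For each smooth rational curve $C$ in a
fibre of $\ZZ$, the class $[L]+[C]$ contains a family of dimension at least
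three of sections with normal bundle $\OO(2)\oplus\OO$. Infinitely many
homology classes arise in this way.
\end{theo}
\begin{proof}
By Lemmas \ref{lem_criterion} and \ref{lem_zero} there is a real line $L$
such that $L^+$ has normal bundle $\OO(2)\oplus\OO$. Near $L^+$ the space
$\Sec(\ZZ^+)$ is smooth of dimension four, and evaluation at $\zeta=0$ is a
submersion to the fibre. So the sections meeting $C^+$ form a smooth
hypersurface $I^+$, which consists of the transforms of sections in $I$.

Let $\Theta\subset\Sec(\ZZ^+)$ be the set of nearby sections with normal
bundle $\OO(2)\oplus\OO$. By semicontinuity it is the zero set of the
determinant of the evaluation map $H^0(N)\to N_0\oplus N_\infty$. It contains
$L^+$, so all its components have dimension at least three. If its germ were
contained in $I^+$, it would equal $I^+$, and $\p\tau/\p w$ would vanish
identically near $L$. This is excluded by Lemma \ref{lem_zero}. The sections
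in $\Theta\setminus I^+$ avoid $C^+$, so they are sections of $\ZZ$ with the
same normal bundle.

In $\widetilde\ZZ$ the class of such a section differs from $[\widetilde L]$
by a multiple of the ruling $C\times\{\mathrm{pt}\}$. Its intersection number
with $E$ is $0$, while those of $\widetilde L$ and of the ruling are $1$ and
$-1$. The multiple is therefore one, and the class in $\ZZ$ is $[L]+[C]$.

It remains to find the curves $C$. Let $\pi:H_2(M,\R)\to\R^3$ be the
surjection given by the periods of the three K\"ahler forms, and let $\delta$
be an integral class with $\delta^2=-2$ and $\pi(\delta)\neq0$. In the complex
structure defined by the direction of $\pi(\delta)$, the class $\delta$ has
type $(1,1)$ and positive degree. By Riemann--Roch it is effective, and one of
its components has negative square and so is a smooth rational curve $C$. The
vectors $\pi([C])$ and $\pi(\delta)$ have the same direction, so it is enough
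to show that infinitely many directions occur. Write
$H_2(M,\Z)=U\oplus\Lambda$, where $U$ is the hyperbolic plane. The classes
$(1,-1-\gamma^2/2,\gamma)$ with $\gamma\in\Lambda$ have square $-2$. They are
Zariski dense in an irreducible variety which spans $H_2(M,\R)$. Hence they do
not lie in a finite union of proper subspaces, and in particular not in the
preimage under $\pi$ of finitely many lines.
\end{proof}

\end{document}
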